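\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\orho}{\overline{\rho}}
\numberwithin{equation}{section}

\begin{document}

\title[Uni-directional Euler-alignment system]{A short proof of global well-posedness for the uni-directional Euler-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Miao, Tan and Xue proved that the uni-directional Euler-alignment system on $\T^d$, with communication protocol $|x|^{-(d+\alpha)}$ and $1\le\alpha<2$, is globally well-posed for arbitrary non-vacuous Sobolev data. We give a short proof of their theorem. The density and the momentum solve the same linear drift-diffusion equation, and we propagate one modulus of continuity for both. The fractional Laplacian is controlled by a telescoping sum and by the parallelogram law. A single inequality then covers all length scales, in both the subcritical and the critical regime.
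\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euler-alignment system for a density $\rho$ and a velocity field $\mathbf u$ reads
\begin{equation}\label{eq:EAS}
\begin{cases}
 \partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\\[3pt]
 \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=\displaystyle\mathrm{p.v.}\int_{\R^d}\phi(x-y)\big(\mathbf u(y)-\mathbf u(x)\big)\rho(y)\dd y.
\end{cases}
\end{equation}
It is the hydrodynamic counterpart of the Cucker--Smale model of flocking \cite{CS}. We work with periodic solutions and the strongly singular protocol $\phi(z)=c_\alpha|z|^{-d-\alpha}$, $0<\alpha<2$, where $c_\alpha>0$ is chosen so that
\[
 \Lambda^\alpha f(x):=(-\Delta)^{\alpha/2}f(x)=\mathrm{p.v.}\int_{\R^d}\big(f(x)-f(x+z)\big)\phi(z)\dd z.
\]

In one dimension, smooth data without vacuum give global smooth solutions for every $\alpha\in(0,2)$. This is due to Shvydkoy and Tadmor \cite{ST1,ST2,ST3} and to Do, Kiselev, Ryzhik and Tan \cite{DKRT}. Their proofs rest on a conservation law for $\partial_xu-\Lambda^\alpha\rho$. That law fails for general flows in higher dimensions, where the global results require smallness \cite{DMPW,Shv}.

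The conservation law survives for the \emph{uni-directional} flows $\mathbf u=(u,0,\dots,0)$ studied by Lear and Shvydkoy \cite{LS}. For them \eqref{eq:EAS} becomes
\begin{equation}\label{eq:uni}
\begin{cases}
 \partial_t\rho+\partial_1(\rho u)=0,\\
 \partial_tu+u\,\partial_1u=-\Lambda^\alpha(\rho u)+u\,\Lambda^\alpha\rho,\\
 (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
and the conserved quantity is $G:=\partial_1u-\Lambda^\alpha\rho$. The unknowns still depend on all $d$ variables, and $G$ says nothing about the transverse derivatives of $u$.

Global regularity for \eqref{eq:uni} in the subcritical regime $1<\alpha<2$ was obtained in \cite{LS}, using H\"older estimates for fractional parabolic equations. In the critical regime $\alpha=1$, Lear \cite{Lear} treated the case $G_0\equiv0$ and the case of small data. Li, Miao, Tan and Xue \cite{LMTX} removed these restrictions. Recently Tan and Xue \cite{TX} settled the supercritical regime $0<\alpha<1$, which we do not consider. Our purpose is to give a short proof of the main theorem of \cite{LMTX}.

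\begin{theorem}[Global well-posedness]\label{thm:main}
Let $1\le\alpha<2$ and $m>\frac d2+1$. For every $(\rho_0,u_0)\in H^{m+\alpha}(\T^d)\times H^{m+1}(\T^d)$ with $\rho_0>0$, the system \eqref{eq:uni} has a unique global non-vacuous solution with
\[
 \rho\in C_w(\R_+;H^{m+\alpha}(\T^d)),\qquad
 u\in C_w(\R_+;H^{m+1}(\T^d))\cap L^2(\R_+;\dot H^{m+1+\frac\alpha2}(\T^d)).
\]
Moreover, with $\bar u:=\int_{\T^d}\rho_0u_0\dd x\big/\int_{\T^d}\rho_0\dd x$, there are $C,c_0>0$ such that
\begin{equation}\label{eq:Lip}
 \|\nabla\rho(t)\|_{L^\infty}\le C,\qquad \|u(t)-\bar u\|_{W^{1,\infty}}\le Ce^{-c_0t},\qquad\forall\,t\ge0.
\end{equation}
\end{theorem}

The bounds \eqref{eq:Lip} are also proved in \cite{LMTX}. As in that paper, we start from the local theory of \cite{LS} and use the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}. The proof in \cite{LMTX} propagates two moduli, for $\rho$ and for $u$, through two different equations. The kernel $\rho(x+z)\phi(z)$ in the velocity equation is not even in $z$, and this produces a singular remainder. The remainder is controlled in one way for $\alpha>1$, and for $\alpha=1$ in another, by making the first modulus much smaller than the second. Three changes shorten the argument.

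First, we never estimate increments in the velocity equation. Both $w=\rho$ and $w=\rho u$ solve the linear equation
\begin{equation}\label{eq:lin}
 \partial_tw+u\,\partial_1w+\rho\,\Lambda^\alpha w=-Gw,
\end{equation}
in which the density stands outside the nonlocal operator. The singular remainder does not arise, and one modulus serves for both unknowns.

Second, we need only two facts about $\Lambda^\alpha w$ at a pair of points where $w$ touches its modulus, and each has a proof of a few lines (Lemma \ref{lem:contact}). A two-term telescoping sum replaces the reflection argument of \cite{KNV}. The parallelogram law replaces the splitting of $\R^d$ into regions that is used in \cite{LMTX} for the one-sided bound on $\Lambda^\alpha\rho$.

Third, with our choice of modulus the dissipation, the drift and the error from the variable coefficient are all measured by the same weight. They can therefore be compared at once, without separating small from large distances or $\alpha=1$ from $\alpha>1$.

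Several ingredients come from earlier work. Equation \eqref{eq:lin} is not new: the density and the momentum are written in this form in the one-dimensional theory of Shvydkoy and Tadmor \cite{ST1,ST2}, in order to apply H\"older estimates from the parabolic literature. We use no such estimates. The operator on the left of \eqref{eq:lin} is also central in \cite{TX}, where it acts on $\nabla\Lambda^{-\alpha}u$ and the forcing is a commutator. The idea of handling the coefficient $\rho$ by a one-sided bound on $\Lambda^\alpha$ is from \cite{DKRT}. Moduli that do not vanish at the origin appear in \cite{Kis}. Building the exponential decay of $u$ into the argument, in order to control $G/\rho$ uniformly in time, follows \cite{LMTX}. What we add is the treatment of $(\rho,\rho u)$ by one modulus and the short estimates of Section \ref{sec:MOC}.

Section \ref{sec:prel} recalls the local theory and proves the a priori bounds. Section \ref{sec:MOC} derives the inequality for the modulus of continuity, and Section \ref{sec:global} deduces \eqref{eq:Lip} and global existence. At that point, which is where the proof in \cite{LMTX} ends, the $\dot H^{m+1+\alpha/2}$ norm of $u$ is known to be square integrable on bounded time intervals. The appendix extends this to all of $\R_+$ by an energy estimate.

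\medskip
\noindent\textbf{Notations.} We take $\T^d=(\R/2\pi\Z)^d$ and identify functions on $\T^d$ with their periodic extensions. We write $\Dt:=\partial_t+u\,\partial_1$. The letter $C$ denotes constants that depend only on $d$, $\alpha$, $m$ and the initial data. In particular, they do not depend on time, or on the parameters $\delta,\lambda,\varepsilon$ of Section \ref{sec:MOC}. From now on $1\le\alpha<2$.

\section{Preliminaries}\label{sec:prel}

\subsection{Local well-posedness}
The following result is the only outside input in Sections \ref{sec:prel}--\ref{sec:global}. It is stated in \cite{LS} for the full system \eqref{eq:EAS}, which preserves uni-directional flows.

\begin{theorem}[{Local well-posedness, \cite[Theorem 1.1]{LS}}]\label{thm:local}
For data as in Theorem \ref{thm:main}, the system \eqref{eq:uni} has a unique non-vacuous solution on a maximal interval $[0,T^*)$, with
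\[
 \rho\in C_w([0,T^*);H^{m+\alpha}),\qquad u\in C_w([0,T^*);H^{m+1})\cap L^2_{\rm loc}([0,T^*);\dot H^{m+1+\frac\alpha2}).
\]
If $\|\nabla\rho(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}$ is bounded on $[0,T^*)$, then $T^*=\infty$.
\end{theorem}

Since $H^m$ embeds compactly in $C^1$, we have $\rho,u\in C([0,T^*);C^2)$ and $G\in C([0,T^*);C^1)$. The equations \eqref{eq:uni} and \eqref{eq:G} below then show that $\rho$, $u$ and $G$ are $C^1$ in $(x,t)$. This justifies the pointwise computations that follow.

\subsection{A priori bounds}
The mass $M:=\int_{\T^d}\rho\dd x$ is conserved. So is the momentum $\int_{\T^d}\rho u\dd x$, because $\Lambda^\alpha$ is symmetric. After the Galilean change of variables $(\rho,u)\mapsto(\rho,u-\bar u)(x+\bar ute_1,t)$, we may assume that
\begin{equation}\label{eq:zero}
 \bar u=0,\qquad\text{that is,}\qquad\int_{\T^d}\rho u\dd x=0.
\end{equation}
Apply $\partial_1$ to the velocity equation and use $\partial_1(\rho u)=-\partial_t\rho$. This gives
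\begin{equation}\label{eq:G}
 \partial_tG+\partial_1(uG)=0,\qquad\text{hence}\qquad \Dt F=0\quad\text{for } F:=G/\rho.
\end{equation}
Since $\partial_1u=\Lambda^\alpha\rho+G$, we also have
\begin{equation}\label{eq:rho-mom}
\begin{aligned}
 \Dt\rho&=-\rho\Lambda^\alpha\rho-G\rho,\\
 \Dt(\rho u)&=\rho\big(-\Lambda^\alpha(\rho u)+u\Lambda^\alpha\rho\big)+u\,\Dt\rho=-\rho\Lambda^\alpha(\rho u)-G\rho u,
\end{aligned}
\end{equation}
which is \eqref{eq:lin}. The next bounds are known \cite{ST2,LS,TT}; we include their proof.

\begin{proposition}\label{prop:apriori}
There are positive constants $\urho,\orho,c_0,C$ such that, on $\T^d\times[0,T^*)$,
\[
 \urho\le\rho\le\orho,\qquad |u|\le e^{-c_0t}\|u_0\|_{L^\infty},\qquad |F|+|\partial_1F|\le C.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:G}, $|F|\le f_0:=\|F_0\|_{L^\infty}$. As $\phi$ is not integrable, we can fix $L$ with $\kappa:=\int_{\R^d}\min\{\phi,L\}\dd z>f_0$. The periodization $k$ of $\min\{\phi,L\}$ lies between two positive constants $k_-$ and $k_+$, and $\int_{\T^d}k\dd z=\kappa$.

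At a maximum point $x$ of $\rho(\cdot,t)$,
\[
 \Lambda^\alpha\rho(x)\ge\int_{\T^d}\big(\rho(x)-\rho(x+z)\big)k(z)\dd z\ge\kappa\rho(x)-k_+M.
\]
In the same way, $\Lambda^\alpha\rho\le\kappa\rho-k_-M$ at a minimum point. By \eqref{eq:rho-mom}, at these points we have respectively
\[
 \partial_t\rho\le\rho\big(k_+M-(\kappa-f_0)\rho\big)\qquad\text{and}\qquad\partial_t\rho\ge\rho\big(k_-M-(\kappa+f_0)\rho\big).
\]
The two bounds on $\rho$ follow.

At a maximum point $x$ of $u(\cdot,t)$, \eqref{eq:EAS} and \eqref{eq:zero} give
\[
 \partial_tu(x)\le k_-\int_{\T^d}\big(u(y)-u(x)\big)\rho(y)\dd y=-k_-M\,u(x),
\]
and the reverse inequality holds at a minimum point. This proves the bound on $u$, with $c_0=k_-M$.

Finally, let $X_t$ be the flow of $ue_1$. Then $F(X_t(a),t)=F_0(a)$, and the continuity equation gives $\rho(X_t(a),t)\,\partial_{a_1}X_t(a)=\rho_0(a)e_1$. Differentiating the first identity in $a_1$, we find $(\partial_1F/\rho)(X_t(a),t)=(\partial_1F_0/\rho_0)(a)$. Hence $\partial_1F$ is bounded.
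\end{proof}

Our unknowns will be
\[
 w_1:=\rho,\qquad w_2:=e^{c_0t}\rho u.
\]
By Proposition \ref{prop:apriori} they are uniformly bounded, and by \eqref{eq:rho-mom} they satisfy
\begin{equation}\label{eq:w}
 \partial_tw_j+u\,\partial_1w_j+\rho\,\Lambda^\alpha w_j=b_jw_j,\qquad b_1:=-\rho F,\quad b_2:=c_0-\rho F.
\end{equation}

\section{General estimates for the modulus of continuity}\label{sec:MOC}

\subsection{The modulus of continuity}
We say that $f$ \emph{obeys} $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x,y\in\R^d$. For $\delta,\lambda>0$ and $\varepsilon\ge0$, define
\[
 \omega_\varepsilon(\xi):=\varepsilon+\delta\,\Omega\Big(\frac\xi\lambda\Big),\qquad\text{where}\qquad\Omega(r):=\int_0^r\frac{\mathrm ds}{(1+\sqrt s)^2}.
\]
The function $\Omega$ is increasing, strictly concave and unbounded, and $\Omega(r)\le r$. We will show that, for suitable $\delta$ and $\lambda$, both $w_1$ and $w_2$ obey $\omega_0$ for all time.

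\begin{lemma}\label{lem:Omega}
Let $\theta(r):=\min\{1,\sqrt r\}$. There is $c_*\in(0,1]$ such that, for $r>0$ and $s\ge1$,
\begin{gather}
 r\,\Omega'(r)\le\theta(r),\qquad\Omega(sr)-\Omega(r)\le2\theta(r)(\sqrt s-1),\label{eq:Om1}\\
 2\Omega(r)-\Omega(2r)\ge c_*\,\theta(r)\,\Omega(r).\label{eq:Om2}
\end{gather}
\end{lemma}

\begin{proof}
We have $r\Omega'(r)\le\min\{1,r\}\le\theta(r)$. As $\theta(\tau r)\le\sqrt\tau\,\theta(r)$ for $\tau\ge1$, it follows that $\Omega(sr)-\Omega(r)=\int_1^sr\Omega'(\tau r)\dd\tau\le\theta(r)\int_1^s\tau^{-1/2}\dd\tau$.

The quotient $(2\Omega(r)-\Omega(2r))/(\theta(r)\Omega(r))$ is continuous, and it is positive by strict concavity. It tends to $\frac83(\sqrt2-1)$ as $r\to0$, since $\Omega(r)=r-\frac43r^{3/2}+O(r^2)$. It tends to $1$ as $r\to\infty$, since $\Omega(2r)-\Omega(r)$ is bounded. This proves \eqref{eq:Om2}.
\end{proof}

Let $B>0$ be a uniform bound for $|w_1|$, $|w_2|$ and $|F_0|$. Let $K>0$ be a common Lipschitz constant for $w_1(0)$, $w_2(0)$ and $F_0$. Given $\delta$, we take $R$ and $\lambda$ such that
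\begin{equation}\label{eq:param}
 R\ge1,\qquad\delta\,\Omega(R)\ge2B,\qquad\lambda R\le\min\{1,2B/K\}.
\end{equation}
By concavity, $\omega_0(\xi)\ge2B\min\{1,\xi/(\lambda R)\}\ge\min\{2B,K\xi\}$. Hence $w_1(0)$, $w_2(0)$ and $F_0$ obey $\omega_0$.

\begin{lemma}[Breakthrough scenario]\label{lem:break}
Assume \eqref{eq:param}, and suppose that $w_1(t)$ or $w_2(t)$ fails to obey $\omega_0$ for some $t<T^*$. Then there are $\varepsilon>0$, $t_1\in(0,T^*)$, $w\in\{\pm w_1,\pm w_2\}$ and $x,y\in\R^d$ such that, with $\omega:=\omega_\varepsilon$ and $\xi:=|x-y|$,
\begin{gather}
 w_1(t)\text{ and }w_2(t)\text{ obey }\omega\text{ for }0\le t\le t_1,\label{eq:br1}\\
 w(x,t_1)-w(y,t_1)=\omega(\xi),\qquad0<\xi\le\lambda R,\qquad\rho(x,t_1)\ge\rho(y,t_1).\label{eq:br2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi(t):=\max_j\sup_{x,y}\big(w_j(x,t)-w_j(y,t)-\omega_0(|x-y|)\big)$. Pairs with $x=y$ contribute zero, and pairs with $|x-y|>\lambda R$ contribute negative values. By periodicity, $\Phi(t)$ is thus a maximum over a fixed compact set. So $\Phi$ is continuous, and $\Phi(0)=0$. Let $\varepsilon>0$ be a value of $\Phi$, and let $t_1$ be the first time at which it is taken. This gives \eqref{eq:br1}. A maximizing triple $(w,x,y)$ at time $t_1$ has $0<\xi\le\lambda R$. To arrange $\rho(x,t_1)\ge\rho(y,t_1)$, replace it by $(-w,y,x)$ if necessary.
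\end{proof}

\subsection{Bounds on the fractional Laplacian}
The weight in all our estimates is
\[
 \Theta(\xi):=\theta(\xi/\lambda)\,\xi^{-\alpha}.
\]

\begin{lemma}\label{lem:contact}
Suppose that $w\in C^2(\T^d)$ obeys $\omega=\omega_\varepsilon$, and that $w(x)-w(y)=\omega(\xi)$ with $\xi=|x-y|>0$. Then
\begin{align}
 \Lambda^\alpha w(x)-\Lambda^\alpha w(y)&\ge C_1\,\Theta(\xi)\,\omega(\xi),\label{eq:diss}\\
 -\Lambda^\alpha w(x)&\le C_2\,\delta\,\Theta(\xi),\label{eq:oneside}
\end{align}
where $C_1,C_2>0$ depend only on $d$ and $\alpha$.
\end{lemma}

\begin{proof}
Put $h:=x-y$ and $g(z):=\omega(\xi)-w(x+z)+w(y+z)\ge0$. The left side of \eqref{eq:diss} equals $\int_{\R^d}g\,\phi\dd z$. Since $y+h=x$, the sum of two consecutive values of $g$ telescopes:
\[
 g(z)+g(z+h)=2\omega(\xi)-\big(w(y+z+2h)-w(y+z)\big)\ge2\omega(\xi)-\omega(2\xi).
\]
By \eqref{eq:Om2} and $c_*\theta\le1$, the right side is at least $c_*\theta(\xi/\lambda)\,\omega(\xi)$. The open balls of radius $\xi/2$ about $0$ and about $h$ are disjoint, and $\phi\ge c_\alpha(2\xi)^{-d-\alpha}$ on both. Integrating $g\phi$ over these two balls gives \eqref{eq:diss}.

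For \eqref{eq:oneside}, note that $w(x\pm z)-w(x)=w(x\pm z)-w(y)-\omega(\xi)\le\omega(|h\pm z|)-\omega(\xi)$. The parallelogram law gives $\frac12(|h+z|+|h-z|)\le\sqrt{\xi^2+|z|^2}$. As $\omega$ is concave and increasing,
\[
 \tfrac12\big(w(x+z)+w(x-z)\big)-w(x)\le\omega\big(\sqrt{\xi^2+|z|^2}\big)-\omega(\xi).
\]
Integrate against $\phi$, replace $z$ by $\xi z$, and apply \eqref{eq:Om1} with $s=\sqrt{1+|z|^2}$. We obtain
\[
 -\Lambda^\alpha w(x)\le2\delta\,\Theta(\xi)\int_{\R^d}\big((1+|z|^2)^{1/4}-1\big)\phi(z)\dd z.
\]
The last integral is finite because $\frac12<\alpha<2$.
\end{proof}

\subsection{Evolution of the modulus on the density and the momentum}
We first show that the coefficients in \eqref{eq:w} inherit the modulus of the unknowns.

\begin{lemma}\label{lem:coef}
Suppose that $F_0$ obeys $\omega$ and that \eqref{eq:br1} holds. Then, for $0\le t\le t_1$, the velocity $u(t)$ obeys $Ce^{-c_0t}\omega$, and $b_jw_j(t)$ obeys $C\omega$ for $j=1,2$.
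\end{lemma}

\begin{proof}
The first claim follows from $u=e^{-c_0t}w_2/w_1$, since $w_1\ge\urho$ and $|w_2|\le B$. For $h\in\R^d$ write $f^h:=f(\cdot+h)$. By \eqref{eq:G},
\[
 \Dt(F^h-F)=-(u^h-u)\,\partial_1F^h.
\]
By the first claim and Proposition \ref{prop:apriori}, the right side is at most $Ce^{-c_0t}\omega(|h|)$ in absolute value. Integrating along the flow, we see that $F(t)$ obeys $C\omega$. Thus $b_jw_j$ is a product of bounded functions that obey $C\omega$.
\end{proof}

\begin{proposition}\label{prop:evol}
There is $C_3>0$, independent of $\delta,R,\lambda,\varepsilon$ and $t_1$, such that in the scenario of Lemma \ref{lem:break},
\begin{equation}\label{eq:key}
 \partial_t\big(w(x,t)-w(y,t)\big)\big|_{t=t_1}\le\omega(\xi)\Big(\big(C_3\delta-C_1\urho\big)\Theta(\xi)+C_3\Big).
\end{equation}
\end{proposition}

\begin{proof}
All functions are evaluated at time $t_1$. The pair $(x,y)$ maximizes $w(x)-w(y)-\omega(|x-y|)$, so $\nabla w(x)=\nabla w(y)=\omega'(\xi)(x-y)/\xi$. The function $w$ solves \eqref{eq:w} with $b=b_1$ or $b=b_2$. Hence the left side of \eqref{eq:key} equals $N_1+N_2+N_3+N_4$, where
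\begin{align*}
 N_1&:=-\rho(y)\big(\Lambda^\alpha w(x)-\Lambda^\alpha w(y)\big),&
 N_2&:=-\big(\rho(x)-\rho(y)\big)\Lambda^\alpha w(x),\\
 N_3&:=-\big(u(x)-u(y)\big)\partial_1w(x),&
 N_4&:=(bw)(x)-(bw)(y).
\end{align*}
Since $\rho(y)\ge\urho$ and $0\le\rho(x)-\rho(y)\le\omega(\xi)$, Lemma \ref{lem:contact} gives
\[
 N_1\le-C_1\urho\,\Theta(\xi)\,\omega(\xi),\qquad N_2\le C_2\delta\,\Theta(\xi)\,\omega(\xi).
\]
By \eqref{eq:Om1}, and because $\xi\le1$ and $\alpha\ge1$, we have $\omega'(\xi)\le\delta\,\theta(\xi/\lambda)\,\xi^{-1}\le\delta\,\Theta(\xi)$. Lemma \ref{lem:coef} therefore gives
\[
 N_3\le C\delta\,\Theta(\xi)\,\omega(\xi),\qquad N_4\le C\omega(\xi).
\]
Adding the four bounds proves \eqref{eq:key}.
\end{proof}

\section{The subcritical and critical regimes: global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\delta:=C_1\urho/(2C_3)$. Then choose $R$, and finally $\lambda$, so that \eqref{eq:param} holds and $\lambda R<\delta$.

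Suppose that the scenario of Lemma \ref{lem:break} occurs. By \eqref{eq:br1} and \eqref{eq:br2}, the left side of \eqref{eq:key} is nonnegative. The right side equals $C_3\,\omega(\xi)\big(1-\delta\,\Theta(\xi)\big)$. Since $\xi\le\lambda R\le1$, $R\ge1$ and $\alpha\ge1$,
\[
 \Theta(\xi)\ge\min\Big\{\frac1\xi,\frac1{\sqrt{\lambda\xi}}\Big\}\ge\frac1{\lambda R}>\frac1\delta.
\]
So the right side of \eqref{eq:key} is negative, a contradiction.

Hence $w_1(t)$ and $w_2(t)$ obey $\omega_0$ for all $t<T^*$. As $\omega_0(\xi)\le\delta\xi/\lambda$, Lemma \ref{lem:coef} yields
\[
 \|\nabla\rho(t)\|_{L^\infty}\le\delta/\lambda,\qquad\|\nabla u(t)\|_{L^\infty}\le Ce^{-c_0t}\delta/\lambda.
\]
By Theorem \ref{thm:local}, $T^*=\infty$, and the solution is unique. These bounds and Proposition \ref{prop:apriori} give \eqref{eq:Lip}. The solution lies in the stated class, with $L^2_{\rm loc}$ in time in place of $L^2$. Integrability up to $t=\infty$ is Lemma \ref{lem:tail} below.
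\end{proof}

\section{Appendix: integrability for large times}

Here $\|\cdot\|$ is the norm of $L^2(\T^d)$. We use the Kato--Ponce commutator estimate \cite{KP}, in its form for general pseudodifferential operators \cite[Section 3.6]{Tay}: if $s\ge1$ and $P=\Lambda^s$ or $P=\Lambda^{s-1}\partial_j$, then
\begin{equation}\label{eq:KP}
 \|[P,f]g\|\le C_{s,d}\big(\|f\|_{W^{1,\infty}}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\sigma:=m+1+\frac\alpha2$. The global solution satisfies $\int_0^\infty\|\Lambda^\sigma u\|^2\dd t<\infty$.
\end{lemma}

\begin{proof}
We keep the normalization \eqref{eq:zero}. We know that $\|u\|_{W^{1,\infty}}\le Ce^{-c_0t}$ and $\|\rho\|_{W^{1,\infty}}+\|G\|_{L^\infty}\le C$. Put
\[
 Y:=\|\Lambda^{m+1}u\|,\qquad W:=\|\Lambda^\sigma u\|\ge Y,\qquad Z:=\|\Lambda^{\sigma-1}\rho\|.
\]
The velocity equation can be written as $\partial_tu=-\Lambda^\alpha(\rho u)-uG$. Apply $\Lambda^{\sigma-\alpha}$, and write $\Lambda^\sigma=\sum_jP_j\partial_j$ with $P_j:=-\Lambda^{\sigma-2}\partial_j$. The two terms $u\Lambda^\sigma\rho$ cancel, and we are left with $\Lambda^{\sigma-\alpha}\partial_tu=-\rho\Lambda^\sigma u-Q$, where
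\[
 Q:=\sum_{j=1}^d\big([P_j,\rho]\partial_ju+[P_j,u]\partial_j\rho\big)+[\Lambda^{\sigma-\alpha},u]G+u\,\Lambda^{\sigma-\alpha}\partial_1u.
\]
Since $\alpha\ge1$, we have $\|G\|_{H^{\sigma-\alpha-1}}\le C(\|u\|_{H^{\sigma-1}}+Z)$, and \eqref{eq:KP} gives
\[
 \|Q\|\le C\|u\|_{H^{\sigma-1}}+Ce^{-c_0t}(1+Z+W).
\]
In particular, $\Lambda^{m+1}u$ belongs to $L^2_{\rm loc}H^{\alpha/2}$ and its time derivative to $L^2_{\rm loc}H^{-\alpha/2}$. The same holds for $\Lambda^{\sigma-1}\rho$, by Theorem \ref{thm:local} and the continuity equation. So $Y^2$ and $Z^2$ are locally absolutely continuous, and the energy identities below are valid \cite[Chapter III, Lemma 1.2]{Tem}.

By interpolation, $\|u\|_{H^{\sigma-1}}\le\eta W+C_\eta\|u\|$ for every $\eta>0$. Hence there is $t_0$ such that $\|Q\|\le\frac12\urho W+Ce^{-c_0t}(1+Z)$ for $t\ge t_0$. For such $t$,
\[
 \frac{\mathrm d}{\mathrm dt}Y^2=-2\int_{\T^d}\Lambda^\sigma u\,\big(\rho\Lambda^\sigma u+Q\big)\dd x\le-\tfrac12\urho\,W^2+Ce^{-2c_0t}(1+Z^2).
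\]
The continuity equation and \eqref{eq:KP} give
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}Z^2&=\int_{\T^d}\Big(\partial_1u\,\Lambda^{\sigma-1}\rho-2[\Lambda^{\sigma-1}\partial_1,u]\rho\Big)\Lambda^{\sigma-1}\rho\dd x\\
 &\le Ce^{-c_0t}(1+Z^2)+CWZ.
\end{align*}
Let $\nu:=\min\{c_0,\urho/4\}$ and $E:=1+e^{\nu t}Y^2+Z^2$. Using $Y\le W$ and $CWZ\le\frac18\urho\,e^{\nu t}W^2+Ce^{-\nu t}Z^2$, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}E+\tfrac18\urho\,e^{\nu t}W^2\le Ce^{-\nu t}E,\qquad t\ge t_0.
\]
By Gr\"onwall's inequality, $E$ is bounded and $\int_{t_0}^\infty W^2\dd t<\infty$. The integral over $[0,t_0]$ is finite by Theorem \ref{thm:local}.
\end{proof}

\end{document}
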